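\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cancellation in the signed partition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $f:\nn\to\{0,\pm1\}$, attach to each partition $(x_1,\ldots,x_k)$ of $n$ the sign $f(x_1)\cdots f(x_k)$, and let $p(n,f)$ be the sum of these signs. Daniels found square-root cancellation in $p(n,f)$ for the M\"obius and Liouville functions. We determine how much cancellation is possible in general.

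We prove an asymptotic formula for $p(n,f)$, uniform over all multiplicative $f$, and deduce that multiplicative signs with support of positive density cannot beat the square root. For completely multiplicative $f:\nn\to\{\pm1\}$ one has $p(n,f)\geq p(n)^{1/2-o(1)}$ for all large even $n$, with exactly two exceptional functions. Arbitrary signs can do far better. The slowest possible growth for a function $f:\nn\to\{\pm1\}$ is $\exp(\Theta(n^{1/3}))$, while the least possible value of $\max_{n\leq N}|p(n,f)|$ is $\exp(N^{2/7+o(1)})$.
\end{abstract}
\maketitle

\section{Introduction}

Write $\Pi[n]$ for the set of partitions of $n$, and let $f:\nn\to\{0,\pm1\}$. The \emph{signed partition numbers}, introduced by Daniels \cite{D1}, are
\[
p(n,f)=\sum_{(x_1,\ldots,x_k)\in\Pi[n]}f(x_1)f(x_2)\cdots f(x_k).
\]
This sum has $p(n,f^2)$ nonzero terms, and $p(n,1)$ is the ordinary partition number $p(n)$. If the support of $f$ has density $\delta>0$ and greatest common divisor $1$, then a theorem of Erd\H{o}s \cite{Er} gives
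\begin{equation}\label{eq:Erdos}
\log p(n,f^2)\sim\kappa\sqrt{\delta n},\qquad \kappa:=\pi\sqrt{2/3}=2\sqrt{\zeta(2)}.
\end{equation}

For the M\"obius and Liouville functions \cite{D1}, and later for the Legendre symbols other than $\chi_5=(\frac{\cdot}{5})$ \cite{D3}, Daniels showed that $\log p(n,f)\sim\frac12\log p(n,f^2)$ as $n\to\infty$ through even values. These examples raise two questions. Is there a law that covers all multiplicative functions? Can any choice of signs produce more than square-root cancellation? We answer both, beginning with the multiplicative case.

\begin{theorem}\label{thm:CM}
Let $f:\nn\to\{\pm1\}$ be completely multiplicative, and put
\[
m=\frac1{\sqrt n}\sum_{a\leq\sqrt n}f(a),\qquad \nu=\max\{m,(f(2)-1)m\}\geq0.
\]
\begin{enumerate}
\item[(a)] Suppose that $f(\ell)\neq\chi_5(\ell)$ for some prime $\ell\neq5$. Then $p(n,f)>0$ for all even $n\geq n_0(\ell)$, and as $n\to\infty$ through even values one has
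\[
\log p(n,f)\sim\tfrac12\kappa\sqrt{(1+3\nu)n}.
\]
For given $\ell$ this relation is uniform in $f$.
\item[(b)] For each of the two remaining functions, $p(n,f)<0$ for infinitely many even $n$.
\end{enumerate}
\end{theorem}

Let $\cF$ be the class of multiplicative functions $f:\nn\to[-1,1]$. By Wirsing's theorem (see \cite[\S1]{GS2}) each $f\in\cF$ has a mean value $\cM(f)$. It is an Euler product with nonnegative factors, so $\cM(f)\geq0$. Thus $\nu\to\cM(f)$ when $f$ is fixed in Theorem \ref{thm:CM}. In view of \eqref{eq:Erdos}, the next theorem says that Daniels' examples are extremal among multiplicative functions.

\begin{theorem}\label{thm:Mult}
Let $f:\nn\to\{0,\pm1\}$ be multiplicative with $\cM(f^2)>0$. There are an integer $L$ and a constant $\gamma_f$, given by \eqref{eq:gammaf}, such that
\[
\log\max_{0\leq h<L}|p(n+h,f)|\sim\gamma_f\sqrt n
\qquad\text{and}\qquad
\gamma_f\geq\tfrac12\kappa\sqrt{\cM(f^2)+3\cM(f)}.
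\]
\end{theorem}

Without multiplicativity the square-root law fails, and even the Hardy--Ramanujan exponent $\frac12$ can be lowered. The true limit is the exponent $\frac13$.

\begin{theorem}\label{thm:Third}
\leavevmode
\begin{enumerate}
\item[(a)] For each $\delta>0$ there is $c(\delta)>0$ with the following property. If the support of $f:\nn\to\{0,\pm1\}$ has lower density at least $\delta$, then
\[
|p(n,f)|>\exp(c(\delta)n^{1/3})\quad\text{for infinitely many $n$.}
\]
\item[(b)] There are a function $f:\nn\to\{\pm1\}$ and a constant $C$ such that
\[
|p(n,f)|\leq\exp(Cn^{1/3})\quad\text{for all $n$.}
\]
\end{enumerate}
\end{theorem}

If the signs may be tailored to a given range of $n$, a different exponent appears.

\begin{theorem}\label{thm:Finite}
There are absolute constants $c,C>0$ such that for all large $N$ one has
\[
\exp(cN^{2/7})\leq\min_{f:\nn\to\{\pm1\}}\ \max_{n\leq N}|p(n,f)|\leq\exp\big(CN^{2/7}(\log N)^{5/2}\big).
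\]
\end{theorem}

All four theorems are proved through the generating function
\[
\Phi(z)=\prod_{a=1}^\infty(1-f(a)z^a)^{-1}=\sum_{n=0}^\infty p(n,f)z^n=\exp\Psi(z),\qquad
\Psi(z)=\sum_{k,a\geq1}\frac{f^k(a)}kz^{ak},
\]
where $|z|<1$. These definitions make sense for all $f\in\cF$. Put $\Psi_{(j)}=(z\partial_z)^j\Psi$. For a root of unity $\xi$, and with $Y=\sqrt n$, define
\begin{equation}\label{eq:V}
V(\xi)=\frac1Y\sum_{a\leq Y}\Li(f(a)\xi^a),\qquad\gamma(\xi)=2\Re\sqrt{V(\xi)},
\end{equation}
where $\Li(z)=\sum_kz^k/k^2$ and square roots are principal. Theorems \ref{thm:CM} and \ref{thm:Mult} rest on the following formula.

\begin{theorem}\label{thm:Asymp}
Fix $\delta\in(0,1)$ and an integer $Q\geq Q_0(\delta)$. For $f\in\cF$ and large $n$, let $\Xi$ be the set of roots of unity $\xi$ of order at most $Q$ with $\gamma(\xi)\geq\delta$. For each $\xi\in\Xi$ the saddle-point equation $z\Psi'(z)=n$ has a unique solution of the form $z_\xi=\xi\exp(-(\sqrt{V(\xi)}+o(1))/\sqrt n)$, and
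\[
p(n,f)=\sum_{\xi\in\Xi}T_\xi\big[1+O(n^{-1/2})\big]+O(e^{2\delta\sqrt n}),\qquad
T_\xi:=\frac{z_\xi^{-n}\Phi(z_\xi)}{\sqrt{2\pi\Psi_{(2)}(z_\xi)}}.
\]
Moreover $\log|T_\xi|=(\gamma(\xi)+o(1))\sqrt n$. All of these estimates are uniform in $f\in\cF$.
\end{theorem}

We now place these results among earlier ones. The formulae of \cite{D1} for $p(n,\mu)$ and $p(n,\lambda)$ consist of the two terms $T_1$ and $T_{-1}$, with relative errors $O(n^{-1/5})$. In \cite{D3} Daniels found that fifth roots of unity contribute for $\chi_5$, and that eighth roots dominate for the Kronecker symbol modulo $8$. The first of these phenomena underlies Theorem \ref{thm:CM}(b). He also used the theorem of Montgomery and Vaughan \cite{MV} there to bound $\Psi$ on minor arcs for general multiplicative $f$, and Lemma \ref{lem:Minor} is a variant of that bound. For odd $n$ the terms $T_1$ and $T_{-1}$ may cancel. For $\mu$ and $\lambda$ this is governed by the zeros of $\zeta(s)$ \cite{D2}, and we do not pursue it.

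Growth rates given by square roots of dilogarithms are known from the case in which $f$ is a complex constant; see \cite{BFG}. The evaluation \eqref{eq:maq} of exponential sums by means of a single character is a qualitative form of results of de la Bret\`eche and Granville \cite{BG}. The uniformity in Theorem \ref{thm:CM} uses the theorem of Granville and Soundararajan \cite{GS1} on negative mean values. Theorem \ref{thm:Third}(b) uses Spencer's discrepancy theorem, in the way that he applied it to polynomials of Rudin--Shapiro type \cite{Sp}. We know of no earlier work on the extremal problems of Theorems \ref{thm:Third} and \ref{thm:Finite}, and we do not determine the best constants or the correct power of the logarithm in them.

\section{Notation and structure}

We write $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ is the distance from $\alpha$ to the nearest integer. The letters $\rho$ and $X$ are always related by $\rho=e^{-1/X}$. If $2^j\,\|\,n$ then $|n|_2=2^{-j}$. Arithmetic functions vanish at nonintegers. We put
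\[
S_f(t,\alpha)=\sum_{a\leq t}f(a)e(a\alpha),\qquad m_f(t,\alpha)=S_f(t,\alpha)/t,\qquad m_f(t)=m_f(t,0).
\]
Definition \eqref{eq:V} is used for all real $Y\geq1$. With $\xi=e(\alpha)$ it reads
\begin{equation}\label{eq:V2}
V(\xi)=\sum_{k\geq1}k^{-2}m_{f^k}(Y,k\alpha),
\end{equation}
so $|V(\xi)|\leq\zeta(2)$. For $\Re\tau>0$, partial summation gives
\begin{equation}\label{eq:PS}
\Psi(e(\alpha)e^{-\tau})=\sum_{k\geq1}\tau\int_0^\infty e^{-tk\tau}S_{f^k}(t,k\alpha)\,dt.
\end{equation}

\subsection*{Structure}
Sections \ref{sec:Means}--\ref{sec:Princ} apply the circle method to prove Theorems \ref{thm:Asymp} and \ref{thm:Mult}. Section \ref{sec:Roots} compares the roots of unity when $f$ is completely multiplicative, and section \ref{sec:CM} proves Theorem \ref{thm:CM}. Sections \ref{sec:Lower}--\ref{sec:Finite} treat arbitrary signs and are independent of sections \ref{sec:Means}--\ref{sec:CM}.

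\section{Mean values of multiplicative functions}\label{sec:Means}

We quote three results on multiplicative functions $g$ with $|g|\leq1$.
\begin{enumerate}
\item[(H)] (Hal\'asz; see \cite[Cor.~1]{GS2}.) For each $\eps>0$ there is $T$ such that, if $Y\geq T$ and $|m_g(Y)|\geq\eps$, then $\sum_{p\leq Y}(1-\Re g(p)p^{-it})/p\leq T$ for some $|t|\leq T$.
\item[(E)] (Elliott \cite{El}; see also \cite[Cor.~3]{GS2}.) One has $|m_g(t)|-|m_g(Y)|\to0$ as $Y\to\infty$, uniformly in $g$ and for $t/Y$ in a compact subset of $(0,\infty)$.
\item[(GS)] (Granville and Soundararajan \cite[Thm.~1]{GS1}.) Uniformly for real completely multiplicative $g$ one has $m_g(Y)\geq\delta_1+o(1)$, where $\delta_1=-0.656999\ldots>-\frac23$.
\end{enumerate}
The following two consequences are standard. Both are uniform in $f\in\cF$ as $Y\to\infty$.

\begin{lemma}\label{lem:Repel}
If $\psi_1,\psi_2$ are fixed Dirichlet characters and $\psi_1\psi_2$ is nonprincipal, then $\min\{|m_{f\psi_1}(Y)|,|m_{f\psi_2}(Y)|\}=o(1)$. In particular $m_{f\psi}(Y)=o(1)$ for nonreal $\psi$.
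\end{lemma}

\begin{proof}
Suppose that both means have modulus at least $\eps$. Take $t_1,t_2$ from (H), and let $\omega_j(p)=\psi_j(p)p^{-it_j}$. Since $|1-z|^2\leq2(1-\Re z)$ for $|z|\leq1$, we have $\sum_{p\leq Y}|f(p)-\overline{\omega_j(p)}|^2/p\ll1$. As $f$ is real, it follows that $\sum_{p\leq Y}|\overline{\omega_1(p)}-\omega_2(p)|^2/p\ll1$. But this sum equals
\[
2\log\log Y-2\log|L(1+1/\log Y+it_1+it_2,\psi_1\psi_2)|+O(1),
\]
and the $L$-function is bounded. Hence $Y$ is bounded.
\end{proof}

\begin{lemma}\label{lem:Slow}
Fix $u>0$, a character $\psi$ and a rational number $\alpha$. Then
\[
m_{f\psi}(uY)=m_{f\psi}(Y)+o(1)\qquad\text{and}\qquad m_f(uY,\alpha)=m_f(Y,\alpha)+o(1).
\]
If $f$ is also fixed, then $m_f(Y,\alpha)$ converges.
\end{lemma}

\begin{proof}
For nonreal $\psi$ the first relation follows from Lemma \ref{lem:Repel}. For real $\psi$ it follows from (E), because $m_{f\psi}(t)$ is real with jumps of size at most $1/t$, and so can change sign only where it is small.

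Let $q$ be the denominator of $\alpha$. Write each integer as $db$, where $d\mid q^\infty$ and $(b,q)=1$, and expand $b\mapsto e(db\alpha)$ in characters modulo $q$. This gives
\[
m_f(t,\alpha)=\sum_{d\mid q^\infty}\frac{f(d)}d\sum_{\psi\bmod q}c(d,\psi)\,m_{f\psi}(t/d),\qquad|c(d,\psi)|\leq1.
\]
Since $\sum_{d\mid q^\infty}1/d$ converges, the second relation follows from the first. The last assertion follows from the same identity, Lemma \ref{lem:Repel} and Wirsing's theorem.
\end{proof}

\section{The minor and major arcs}

Montgomery and Vaughan \cite[Cor.~1]{MV} proved that if $(a,q)=1$, $|\theta-a/q|\leq q^{-2}$ and $2\leq K\leq q\leq t/K$, then uniformly for $f\in\cF$ one has
\begin{equation}\label{eq:MV}
S_f(t,\theta)\ll t/\log t+tK^{-1/2}(\log K)^{3/2}.
\end{equation}

\begin{lemma}\label{lem:Minor}
For each $\eps>0$ there are $Q$ and $X_0$ with the following property. If $f\in\cF$, $X\geq X_0$, and $\|q\alpha\|>Q/X$ for all $1\leq q\leq Q$, then $|\Psi(\rho e(\alpha))|\leq\eps X$.
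\end{lemma}

\begin{proof}
Let $K$ be a large integer, let $Q=K^3$, and use \eqref{eq:PS} with $\tau=1/X$. By the trivial bound $|S_{f^k}(t,k\alpha)|\leq t$, the terms with $k>K$ contribute $O(X/K)$, as do the ranges $t\leq X/K^2$ in the remaining terms.

Let $k\leq K$ and $t>X/K^2$. Dirichlet's theorem gives coprime $a,q$ with $q\leq t/K$ and $|qk\alpha-a|\leq K/t\leq Q/X$. By hypothesis $qk>Q$, so $q>K$ and \eqref{eq:MV} applies to $S_{f^k}(t,k\alpha)$. Hence $\Psi(\rho e(\alpha))\ll XK^{-1/3}+X/\log(X/K^2)$, which suffices.
\end{proof}

\begin{lemma}\label{lem:Major}
Fix a root of unity $\xi$. As $Y\to\infty$ one has
\[
\Psi(\xi e^{-w/Y})=Y\big[V(\xi)/w+o(1)\big],
\]
uniformly for $f\in\cF$ and for $w$ in compact subsets of the half-plane $\Re w>0$.
\end{lemma}

\begin{proof}
Let $\xi=e(\alpha)$. By \eqref{eq:PS},
\[
Y^{-1}\Psi(\xi e^{-w/Y})=w\sum_{k\geq1}\int_0^\infty ue^{-ukw}m_{f^k}(uY,k\alpha)\,du.
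\]
By Lemma \ref{lem:Slow} and dominated convergence, we may replace $uY$ by $Y$ with a uniform error $o(1)$. The result is $V(\xi)/w$ by \eqref{eq:V2}.
\end{proof}

By Cauchy's estimates, this relation may be differentiated in $w$ any fixed number of times.

\section{The proofs of Theorems \ref{thm:Asymp} and \ref{thm:Mult}}\label{sec:Princ}

Different roots of unity call for different radii of integration. We therefore start on a circle that lies outside all the saddle points $z_\xi$, and bend it inwards near each root.

\begin{proof}[Proof of Theorem \ref{thm:Asymp}]
Put $Y=\sqrt n$, $\eta=\delta^3/100$ and $X=Y/\eta$. Let $Q_0$ be given by Lemma \ref{lem:Minor} with $\eps=\eta^2$; the lemma then holds for every $Q\geq Q_0$. We have
\[
p(n,f)=\frac1{2\pi i}\int_{|z|=\rho}\Phi(z)z^{-n-1}\,dz.
\]
For $\xi$ of order at most $Q$, the major arc at $\xi$ consists of the points $\xi e^{-w/Y}$ with $\Re w=\eta$ and $|\Im w|\leq2\pi Q$. These arcs are disjoint for large $n$. Lemma \ref{lem:Minor} applies on the rest of the circle, which therefore contributes at most $\exp(\eta^2X+n/X)=e^{2\eta Y}$. The arc at $\xi$ contributes
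\[
I_\xi=\frac{\xi^{-n}}{2\pi iY}\int_{\eta-2\pi iQ}^{\eta+2\pi iQ}e^{Y\phi_\xi(w)}\,dw,\qquad
\phi_\xi(w):=w+\frac{\Psi(\xi e^{-w/Y})}Y=w+\frac Vw+o(1),
\]
where $V=V(\xi)$. Write $w_0=\sqrt V=re^{i\theta}$. Then $r<\frac32$, $|\theta|\leq\frac\pi2$, and $\gamma:=\gamma(\xi)=2r\cos\theta$.

If $r\leq\eta$, then $\gamma<\delta$ and $\Re(w+V/w)\leq2\eta$ on the segment. If $r>\eta$, replace the part of the segment in $|w|<r$ by the arc $|w|=r$, $\Re w\geq\eta$. On the remaining straight parts, where $w=\eta+iy$ and $|w|\geq r$, we have
\begin{equation}\label{eq:Straight}
\Re\Big(w+\frac Vw\Big)=\eta+\frac{\eta\Re V+y\Im V}{|w|^2}\leq2\eta+\frac{|\Im V|}r=2\eta+\gamma|\sin\theta|.
\end{equation}
On the circular part, where $w=re^{it}$, we have
\begin{equation}\label{eq:Arc}
w+V/w=2w_0\cos(t-\theta),\qquad\Re(w+V/w)=\gamma\cos(t-\theta).
\end{equation}
Hence $I_\xi\ll e^{2\delta Y}$ whenever $\gamma<\delta$.

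Now let $\gamma\geq\delta$. Then $w_0$ lies in the compact set $\{|w|\leq\frac32,\ \Re w\geq\frac\delta2\}$, which makes the following estimates uniform. Since $\cos\theta\geq\delta/3$, we have $\gamma(1-|\sin\theta|)\geq\delta^3/18$, and so \eqref{eq:Straight} is at most $\gamma-3\eta$.

By Rouch\'e's theorem $\phi_\xi'$ has exactly one zero $w_\xi$ in the disc $|w-w_0|\leq\delta/4$, and $w_\xi=w_0+o(1)$. This gives the saddle point $z_\xi=\xi e^{-w_\xi/Y}$. Translate the contour by $w_\xi-w_0$, and join its ends to the old ones by segments of length $o(1)$. These segments and the straight parts contribute $O(e^{(\gamma-2\eta)Y})$.

On the circular part put $g(t)=\phi_\xi(w_\xi-w_0+re^{it})$. Then $g'(\theta)=0$, and by \eqref{eq:Arc} the difference $g(t)-2w_0\cos(t-\theta)$ is $o(1)$ together with each of its derivatives. Therefore
\[
\Re g(t)\leq\Re g(\theta)-c(t-\theta)^2
\]
on the whole arc, for some $c=c(\delta)>0$. Indeed, this follows from Taylor's theorem near $\theta$, and from \eqref{eq:Arc} elsewhere. Also
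\[
-g''(\theta)=w_0^2\phi_\xi''(w_\xi),\qquad\phi_\xi''(w_\xi)=Y^{-3}\Psi_{(2)}(z_\xi)=2/w_0+o(1).
\]
The point $\theta$ is at distance $\gg_\delta1$ from the ends of the arc, so Laplace's method gives
\[
I_\xi=\frac{\xi^{-n}w_0e^{Yg(\theta)}}{2\pi Y}\sqrt{\frac{2\pi}{-Yg''(\theta)}}\,\big[1+O(Y^{-1})\big]=T_\xi\big[1+O(Y^{-1})\big].
\]
Finally $\Re g(\theta)=\gamma+o(1)$, which gives the stated size of $T_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mult}]
For fixed $f$, Lemma \ref{lem:Slow} and \eqref{eq:V2} show that $V(\xi)$ tends to a limit $V_\infty(\xi)$ as $Y\to\infty$. Separating even and odd $k$, we find that $V_\infty(1)=\frac14\zeta(2)(\cM(f^2)+3\cM(f))>0$. By Lemma \ref{lem:Minor}, and Lemma \ref{lem:Major} with $w=1$, the values $V_\infty(\xi)$ tend to $0$ as the order of $\xi$ grows. Thus
\begin{equation}\label{eq:gammaf}
\gamma_f:=\max_\xi2\Re\sqrt{V_\infty(\xi)}
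\end{equation}
exists and satisfies the stated inequality.

Take $\delta=\gamma_f/3$, take $Q\geq Q_0(\delta)$ at least as large as the order of a maximizing $\xi$, and let $L=Q!$. For $0\leq h<L$ compute $p(n+h,f)$ on the contour used above for $p(n,f)$. Near $\xi$ the integrand acquires the factor $z^{-h}=\xi^{-h}e^{hw/Y}$, whereby
\[
p(n+h,f)=\sum_{\xi\in\Xi}\xi^{-h}T_\xi[1+o(1)]+O(e^{2\delta Y}).
\]
Let $\xi_0$ maximize $|T_\xi|$, so that $\log|T_{\xi_0}|\sim\gamma_fY$. Then each $p(n+h,f)$ is $O(|T_{\xi_0}|)$, while $L^{-1}\sum_{h}\xi_0^hp(n+h,f)\sim T_{\xi_0}$. The theorem follows.
\end{proof}

\section{The contributions of the roots of unity}\label{sec:Roots}

In this section all signs are completely multiplicative with values $\pm1$. Put
\[
W(\xi)=\frac{\gamma(\xi)^2}{4\zeta(2)}=\frac{|V(\xi)|+\Re V(\xi)}{2\zeta(2)}.
\]

\begin{proposition}\label{prop:Gap}
Fix a prime $\ell\neq5$ and a root of unity $\xi\neq\pm1$. Uniformly for $f$ with $f(\ell)\neq\chi_5(\ell)$, as $n\to\infty$ one has
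\[
\max\{W(1),W(-1)\}=\frac{1+3\nu}4+o(1),\qquad W(\xi)\leq\frac{1+3\nu}4-\frac1{100\ell}+o(1).
\]
\end{proposition}

It suffices to show that every sequence of pairs $(f_i,Y_i)$ with $Y_i\to\infty$ has a subsequence along which these relations hold. We may thus assume that $f_i$ converges pointwise to a function $f$, and that $M(\psi)=\lim m_{f_i\psi}(Y_i)$ exists for every character $\psi$. For the rest of the section, $m(\alpha)$ denotes the limit of $m_{f_i}(Y_i,\alpha)$, and $V$, $W$, $\nu$ likewise denote limits. Their existence is part of the computation below.

By Lemma \ref{lem:Repel} there is a real primitive character $\chi$, of conductor $r\geq1$, such that $M(\psi)=0$ unless $\psi$ is induced by $\chi$. Let $\fg(\chi)$ be its Gauss sum, and put
\[
L_\chi=\sum_{k\text{ odd}}\frac{\chi(k)}{k^2}\in\big(0,\tfrac34\zeta(2)\big],\qquad \mathcal S=\{p:f(p)\chi(p)=-1\}.
\]
Let $h$ be the multiplicative function given for $j\geq1$ by
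\[
h(p^j)=\begin{cases}f(p)^j/p^j&p\mid r,\\2f(p)^j/\varphi(p^j)&p\in \mathcal S,\\0&\text{otherwise.}\end{cases}
\]
Let $\theta_p=\frac{p-1}{p+1}$ for $p\in \mathcal S$, and $\theta_p=1$ otherwise. Define $e_p(0)=\theta_p$ and, for $j\geq1$,
\[
e_2(j)=\theta_2h(2^j),\qquad e_p(j)=\frac{e_p(j-1)}{p^2}+\theta_p\Big(1-\frac{\chi(p)}{p^2}\Big)h(p^j)\quad(p>2).
\]
For odd $p$ one has $\theta_p|h(p^j)|\leq\frac12$. As $\frac19+\frac{10}9\cdot\frac12=\frac23$, induction for odd $p$ and inspection for $p=2$ give
\begin{equation}\label{eq:ep}
|e_p(j)|\leq\tfrac23\qquad(j\geq1).
\end{equation}

\begin{lemma}\label{lem:Vformula}
Let $\xi=e(a/q)$ with $(a,q)=1$, and let $q'=\operatorname{lcm}(2,q)$. If $r\nmid q$ then $V(\xi)=\zeta(2)/q'^2$. If $r\mid q$ and $\mathcal P$ is a finite set of primes containing those dividing $q$, then
\[
\frac{V(\xi)}{\zeta(2)}=\frac1{q'^2}+\chi(a)\frac{\fg(\chi)L_\chi}{r\zeta(2)}\,u\prod_{p\in\mathcal P}e_p(j_p)
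\]
for some $u\in[-\frac23,1]$, where $p^{j_p}\,\|\,q/r$.
\end{lemma}

\begin{proof}
Sort the integers by their greatest common divisor $d$ with $q$, expand in characters, and use Lemma \ref{lem:Slow}. This gives
\[
m(a/q)=\sum_{d\mid q}\frac{f(d)}{d\,\varphi(q/d)}\sum_{\psi\bmod q/d}\fg(\overline\psi)\psi(a)M(\psi),
\]
which vanishes if $r\nmid q$. Let $q=rs$. If $\psi$ is induced by $\chi$ to the modulus $rb$, then $\fg(\psi)=\mu(b)\chi(b)\fg(\chi)$ by \cite[Thm.~9.10]{MVbook}, and $M(\psi)=M(\chi)\prod_{p\mid b}(1-f(p)\chi(p)/p)$ by inclusion--exclusion. A check on prime powers shows that
\[
\sum_{db=s}\frac{f(d)}d\,\frac{\mu(b)\chi(b)}{\varphi(b)}\prod_{p\mid b}\Big(1-\frac{f(p)\chi(p)}p\Big)=h(s),
\]
and therefore
\begin{equation}\label{eq:maq}
m(a/q)=\chi(a)\fg(\chi)M(\chi)h(s)/\varphi(r).
\end{equation}

The even $k$ in \eqref{eq:V2} contribute $\zeta(2)/q'^2$. The odd $k$ contribute nothing if $r\nmid q$. If $q=rs$, we sort them by $d=(k,q)$ and find from \eqref{eq:maq} that they contribute
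\[
\frac{\chi(a)\fg(\chi)M(\chi)L_\chi}{\varphi(r)}\sum_{\substack{d\mid s\\d\text{ odd}}}\frac{h(s/d)}{d^2}\prod_{\substack{p\mid s/d\\p>2}}\Big(1-\frac{\chi(p)}{p^2}\Big).
\]
The sum over $d$ is multiplicative in $s$, and equals $\prod_{p\in\mathcal P}e_p(j_p)/\theta_p$.

Finally, let $g_i$ be completely multiplicative, with $g_i(p)=1$ for $p\in\mathcal P$ and $g_i(p)=f_i(p)\chi(p)$ otherwise. For large $i$, the function $f_i\chi$ is the Dirichlet convolution of $g_i$ with a fixed bounded function supported on products of primes in $\mathcal P$. Lemma \ref{lem:Slow} then shows that $u=\lim m_{g_i}(Y_i)$ exists and that
\[
M(\chi)=u\prod_{p\in\mathcal P}\frac{1-1/p}{1-f(p)\chi(p)/p}=u\,\frac{\varphi(r)}r\prod_{p\in\mathcal P}\theta_p.
\]
By (GS) we have $u\geq-\frac23$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Gap}]
Since $S_{f_i}(t,\frac12)=2f_i(2)S_{f_i}(t/2,0)-S_{f_i}(t,0)$, we have $m(\frac12)=(f(2)-1)m(0)$. Thus
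\[
V(1)=\tfrac14\zeta(2)\big(1+3m(0)\big),\qquad V(-1)=\tfrac14\zeta(2)\big(1+3(f(2)-1)m(0)\big),
\]
which gives the first assertion.

Let $\xi$ have order $q\geq3$. Since $\nu\geq0$, a bound $W(\xi)\leq0.24$ is always sufficient. If $r\nmid q$ then $W(\xi)\leq\frac1{16}$, so suppose that $r\mid q$. Unless stated otherwise, $\mathcal P$ is the set of primes dividing $q$. The second term in Lemma \ref{lem:Vformula} has modulus at most $3/(4\sqrt r)$.

\emph{Odd $\chi$.} The second term is purely imaginary, so
\[
W(\xi)\leq\frac12\bigg(\frac1{q'^2}+\sqrt{\frac1{q'^4}+\frac9{16r}}\bigg).
\]
Either $r=3$ and $q'\geq6$, or $r\geq4$ and $q'\geq4$. In both cases $W(\xi)<0.24$.

\emph{Even $\chi$ with $r>1$.} Here $r=5$, $r=8$ or $r\geq12$. If $r\geq12$ then $W(\xi)\leq\frac1{144}+\frac3{4\sqrt{12}}<0.24$. If $r=8$ then $L_\chi=\pi^2/(8\sqrt2)$, and $W(\xi)\leq\frac1{64}+\frac3{16}<0.24$. If $r=5$ then $L_\chi=\frac54L(2,\chi_5)=\pi^2/(5\sqrt5)$, and
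\begin{equation}\label{eq:five}
\frac{V(\xi)}{\zeta(2)}=\frac1{q'^2}+\frac6{25}\chi_5(a)\,u\prod_{p\in\mathcal P}e_p(j_p),\qquad q'\geq10.
\end{equation}
In this case $\ell\in \mathcal S$, and we include $\ell$ in $\mathcal P$. By \eqref{eq:ep} we have $|e_\ell(j)|\leq\ell/(\ell+1)$ for all $j\geq0$. As $\frac1{100}+\frac6{25}=\frac14$, it follows that $W(\xi)\leq\frac14-\frac6{25(\ell+1)}$.

\emph{The case $r=1$.} Now $V(\xi)/\zeta(2)=q'^{-2}+\frac34u\prod_{p\mid q}e_p(j_p)$ is real. Let $p$ be odd. If $p\notin \mathcal S$ then $e_p(j)=p^{-2j}$. If $p\in \mathcal S$ then
\[
e_p(1)=-\frac{(p-1)(2p+1)}{p^2(p+1)},\qquad|e_p(j)|\leq\frac19+\frac2{p(p+1)}\leq\frac5{18}\quad(j\geq2).
\]
Hence $e_3(1)\in\{\frac19,-\frac7{18}\}$, and $|e_p(j)|\leq\frac3{10}$ whenever $p^j\geq5$. There are four possibilities.
\begin{itemize}
\item If $q\geq5$ is odd, then $W(\xi)\leq\frac1{100}+\frac34\cdot\frac3{10}<0.24$.
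\item If $q=3$, then $u\geq-\frac23$ gives $W(\xi)\leq\frac1{36}+\frac34\cdot\frac23\cdot\frac7{18}=\frac29$.
\item If $q$ is even and not a power of $2$, then $|e_2(j_2)|\leq\frac23$ gives the same bound $\frac29$.
\item If $q\geq4$ is a power of $2$, then $V(\xi)/\zeta(2)=q^{-2}+\frac34m(0)h(q)$ by \eqref{eq:maq}. When $f(2)=1$ we have $h(q)=0$. When $f(2)=-1$ we have $|h(q)|\leq1$ and $|m(0)|\leq\nu$. Thus $W(\xi)\leq\frac1{16}+\frac34\nu$.
\end{itemize}
This completes the proof.
\end{proof}

\begin{remark}
The estimate for $q=3$ requires $u>-\frac{16}{21}$, so the trivial bound $u\geq-1$ cannot replace (GS).
\end{remark}

\section{The proof of Theorem \ref{thm:CM}}\label{sec:CM}

We apply Theorem \ref{thm:Asymp} with $\delta=\frac12$, noting that $2\delta<\frac12\kappa$.

\begin{proof}[Proof of part (a)]
If $\xi=\pm1$ belongs to $\Xi$, then $V(\xi)>0$ and $\phi_\xi$ is real on the real axis. By uniqueness $w_\xi$ is real, so $T_\xi>0$ for even $n$. By Proposition \ref{prop:Gap}, the larger of these terms has logarithm $(\frac12\kappa\sqrt{1+3\nu}+o(1))\sqrt n$. The error term and the boundedly many terms with $\xi\neq\pm1$ are smaller by a factor $e^{-c\sqrt n}$, where $c>0$ depends only on $\ell$.
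\end{proof}

\begin{proof}[Proof of part (b)]
Suppose that $f(p)=\chi_5(p)$ for all $p\neq5$, and let $\omega=e(1/5)$. In the notation of section \ref{sec:Roots} we have $r=5$, $\mathcal S=\emptyset$, $u=1$ and $m(0)=0$. By \eqref{eq:five} and \eqref{eq:ep}, one has $V(\xi)\to\frac14\zeta(2)$ for $\xi\in\{1,-1,\omega,\overline\omega\}$, and $W(\xi)\leq0.17+o(1)$ for all other $\xi$. We must therefore compare four terms.

We use the following classical formula. For fixed $x\in(0,1)$ and $|y|=1$, as $t\to0$ with $|\arg t|\leq\pi/4$ one has
\[
\prod_{j\geq0}(1-ye^{-(j+x)t})^{-1}\sim e^{\Li(y)/t}\times\begin{cases}(1-y)^{x-1/2}&y\neq1,\\\Gamma(x)t^{x-1/2}/\sqrt{2\pi}&y=1.\end{cases}
\]
The first case is Euler--Maclaurin summation, and the second follows from \cite[Lem.~6.1]{An}. Apply this to the residue classes modulo $5$ when $\xi=1,\omega$, and modulo $10$ when $\xi=-1$. Pairing $x$ with $1-x$ and using $\Re\Li(e(x))=\pi^2(x^2-x+\frac16)$, we find that $\Phi(\xi e^{-\tau},\chi_5)\sim C_\xi e^{\zeta(2)/(5\tau)}$, where
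\[
C_1=\frac1{2\sin\frac\pi5},\qquad C_{-1}=\frac1{4\sin\frac{3\pi}{10}\sin\frac{2\pi}5},\qquad C_\omega=e^{\pi i/10}.
\]
These constants agree with the formula for $p(n,\chi_5)$ in \cite{D3}.

The quotient $\Phi(z,f)/\Phi(z,\chi_5)$ is a function of $z^5$. Hence $\exp(Y(\phi_\omega-\phi_1))\to C_\omega/C_1$ uniformly near $w=\frac12\sqrt{\zeta(2)}$. It follows that $w_\omega-w_1=o(1/Y)$, and so $T_\omega\sim\omega^{-n}(C_\omega/C_1)T_1$. For $n\equiv8\pmod{10}$ this gives
\[
T_\omega+T_{\overline\omega}=\big(4\sin\tfrac\pi5\cos\tfrac{11\pi}{10}+o(1)\big)T_1=(-\sqrt5+o(1))T_1.
\]

Next write $z_1=e^{-\tau_n}$, and put
\[
R(\tau)=\frac{\Phi(-e^{-\tau},f)}{\Phi(e^{-\tau},f)}=\prod_{a\text{ odd}}\frac{1-f(a)e^{-a\tau}}{1+f(a)e^{-a\tau}}.
\]
The function $\phi_{-1}$ is convex on a real interval containing $w_1$ and its own critical point $w_{-1}$. Thus $\phi_{-1}(w_{-1})\leq\phi_{-1}(w_1)$, and $T_{-1}\leq(1+o(1))R(\tau_n)T_1$. For large $n\equiv8\pmod{10}$ with $R(\tau_n)\leq1$, we conclude that
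\[
p(n,f)\leq(2-\sqrt5+o(1))T_1<0.
\]

It remains to find infinitely many such $n$. As $\tau\to0^+$ we have
\[
R(\tau)R(5\tau)^{-f(5)}\to C_{-1}/C_1=0.381\ldots.
\]
For either value of $f(5)$, there are therefore arbitrarily small $\tau$ with $R(\tau)<0.7$. By Lemma \ref{lem:Major} we have $\Psi_{(2)}(e^{-\tau})\asymp\tau^{-3}$, so each small $\tau$ is within $O(\tau^3)$ of some $\tau_n$ with $n\equiv8\pmod{10}$. Since trivially $(\log R)'(\tau)\ll\tau^{-2}$, these $n$ eventually satisfy $R(\tau_n)\leq1$.
\end{proof}

\section{A lower bound for arbitrary signs}\label{sec:Lower}

From now on $f$ need not be multiplicative. Write $\Psi(z)=\sum_mb(m)z^m$ and $\varsigma(m)=\sum_{d\mid m}1/d$. Then $|b(m)|\leq\varsigma(m)$, and it is well known that $\sum_{m\leq t}\varsigma(m)^3\ll t$.

For $f$ with dense support, the mean square of $\Re\Psi$ on $|z|=\rho$ has order $X$. This alone does not make $\Phi$ large, since the large values of $\Re\Psi$ might all be negative, as they are for Euler's product $\prod(1-z^a)$. We exclude this possibility by a telescoping identity along the sequences $m,2m,4m,\ldots$.

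\begin{proposition}\label{prop:Max}
Let $f:\nn\to\{0,\pm1\}$, and suppose that $\sum_{a\leq t}f^2(a)\geq\delta t$ for all $t\geq t_0$, where $\delta>0$. Then for $X\geq X_0(\delta,t_0)$ one has
\[
H:=\max_{|z|\leq\rho}\Re\Psi(z)\gg_\delta\sqrt X.
\]
\end{proposition}

\begin{proof}
Implicit constants and $c_1,c_2$ are absolute unless marked otherwise. Let $g_\pm$ be the indicator function of the set on which $f=\pm1$. Since $(1+z)^{-1}=(1-z)/(1-z^2)$, we have $\Phi(z)=\prod_n(1-z^n)^{-a(n)}$ with $a(n)=g_+(n)-g_-(n)+g_-(n/2)$. Hence
\begin{equation}\label{eq:b}
b(m)=\sum_{d\mid m}\frac{a(m/d)}d=G_+(m)-G_-(m)+G_-(m/2),
\end{equation}
where $G_\pm(m)=\sum_{d\mid m}g_\pm(m/d)/d$. Note that $0\leq G_\pm(2^jm)\leq2\varsigma(m)$ for all $j\geq0$.

\emph{The mean square of $b$.} If $f(n)\neq0$ and $a(n)=0$, then $f(n/2)=-1$. So every $n$ in the support of $f$ has the form $2^jm$ with $|a(m)|\geq1$. Put $U(t)=\sum_{m\leq t}|b(m)|$, and observe that $U(y)\ll\sqrt{yU(t)}$ for $y\leq t$. M\"obius inversion in \eqref{eq:b} gives, for $t\geq t_0$,
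\[
\delta t\leq\sum_{j\geq0}\sum_{m\leq t/2^j}|a(m)|\leq\sum_{j\geq0}\sum_{d\geq1}\frac1dU\Big(\frac t{2^jd}\Big)\ll\sqrt{tU(t)}.
\]
By Cauchy's inequality, then,
\begin{equation}\label{eq:L2}
\sum_{m\leq t}b(m)^2\gg\delta^4t\qquad(t\geq t_0).
\end{equation}

\emph{Dyadic averages.} Let $J=J(\delta)$ be an integer to be chosen, and put $I=J^4$, $Z=2^{-I}X$ and $r=e^{-1/Z}$. We may assume that $Z\geq\max\{t_0,1\}$. We may also assume that $IH\leq Z$, since otherwise there is nothing to prove. For $1\leq j\leq I$ let
\[
F_j(\alpha)=H-\sum_{m\geq1}b(2^jm)r^m\cos(2\pi m\alpha)=2^{-j}\sum_{z^{2^j}=re(\alpha)}\big(H-\Re\Psi(z)\big).
\]
The points $z$ here lie in $|z|\leq\rho$, so every term of the last sum is nonnegative. The square of that sum is thus at least the sum of the squares. By Parseval's identity and \eqref{eq:L2},
\begin{equation}\label{eq:Fj}
\int_0^1F_j^2\,d\alpha\geq2^{-j-1}\sum_{m\geq1}b(m)^2e^{-2m/(2^jZ)}\geq c_1\delta^4Z.
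\end{equation}

\emph{Telescoping.} For any set $\mathcal J$ of consecutive positive integers, \eqref{eq:b} gives
\begin{equation}\label{eq:Tel}
\sum_{j\in\mathcal J}b(2^jm)=\sum_{j\in\mathcal J}G_+(2^jm)+O(\varsigma(m)).
\end{equation}
Since $\sum_{j\leq I}F_j(0)\geq0$, it follows that
\[
\sum_{j\leq I}\sum_mG_+(2^jm)r^m\leq IH+O(Z)\ll Z.
\]
Split $\{1,\ldots,I\}$ into $J^3$ blocks of $J$ consecutive integers. For one of these blocks $\mathcal J$, the function $G(m)=\sum_{j\in\mathcal J}G_+(2^jm)$ satisfies $\sum_mG(m)r^m\ll Z/J^3$. As $0\leq G(m)\leq2J\varsigma(m)$, we also have $\sum_mG(m)^3r^m\ll J^3Z$. Cauchy's inequality now gives $\sum_mG(m)^2r^m\ll Z$.

We use \eqref{eq:Fj} and the nonnegativity of the $F_j$ on one side, and \eqref{eq:Tel} and Parseval's identity on the other, to obtain
\[
Jc_1\delta^4Z\leq\int_0^1\Big(\sum_{j\in\mathcal J}F_j\Big)^2d\alpha\leq J^2H^2+c_2Z.
\]
Taking $J=\lceil2c_2/(c_1\delta^4)\rceil$ yields $H^2\geq c_2Z/J^2\gg_\delta X$.
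\end{proof}

\section{The proof of Theorem \ref{thm:Third}}

\begin{proof}[Proof of part (a)]
Suppose that $|p(n,f)|\leq\exp(\eps n^{1/3})$ for all large $n$. The quantity $\eps n^{1/3}-n/(2X)$ is negative unless $n^{1/3}\leq\sqrt{2\eps X}$. For $|z|\leq\rho$ and $X\geq1$ we therefore have
\[
\Phi(z)\ll_{f,\eps}\sum_{n\geq0}\exp(\eps n^{1/3}-n/X)\ll X\exp\big(\eps^{3/2}\sqrt{2X}\big).
\]
Proposition \ref{prop:Max}, applied with $\delta/2$, shows that $\eps\gg_\delta1$.
\end{proof}

In the rest of the paper $f$ takes only the values $\pm1$. In the definition of $\Psi$ write $k=2^jd$ with $d$ odd. Then $f^k=f$ if $j=0$, and $f^k=1$ otherwise. Since $\sum_{j\geq1,\,2^j\mid n}2^{-j}=1-|n|_2$, we obtain
\begin{equation}\label{eq:B}
\Psi(z)=\sum_{d\text{ odd}}\frac{B(z^d)}d,\qquad B(z)=\sum_{n\geq1}\big(f(n)+1-|n|_2\big)z^n.
\end{equation}
Thus the signs should not be unbiased: they should imitate $|n|_2-1$.

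We shall twice use the following consequence of Bernstein's inequality for polynomials. If $P$ has degree at most $N$, then
\begin{equation}\label{eq:Net}
\max_{|z|\leq1}|P(z)|\leq2\max_{z^{16N}=1}|P(z)|.
\end{equation}

\begin{lemma}\label{lem:Spencer}
For any $x_0,\ldots,x_{N-1}\in[-1,1]$ there are signs $\epsilon_n\in\{\pm1\}$ such that $\sum_{n<N}(\epsilon_n-x_n)z^n\ll\sqrt N$ for $|z|\leq1$.
\end{lemma}

\begin{proof}
Consider the matrix with $32N$ rows $(\Re z^n)_{n<N}$ and $(\Im z^n)_{n<N}$, where $z^{16N}=1$. Spencer's theorem \cite{Sp} states that at most $m$ vectors in $[-1,1]^m$ can be given signs so that their sum has all coordinates $O(\sqrt m)$. So every set of columns of our matrix has a signed sum with coordinates bounded by some $D\ll\sqrt N$. By the theorem of Lov\'asz, Spencer and Vesztergombi \cite{LSV}, this property implies that any vector in $[-1,1]^N$ can be rounded to a sign vector with an error of at most $2D$ in each row. Now apply \eqref{eq:Net}.
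\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Third}(b)]
On each block $2^i\leq n<2^{i+1}$, choose $f(n)$ by applying Lemma \ref{lem:Spencer} to the numbers $|n|_2-1$. For $|z|=\rho$ and every $X>0$ we then have
\[
B(z)\ll\sum_{i\geq0}2^{i/2}e^{-2^i/X}\ll\sqrt X.
\]
By \eqref{eq:B} it follows that $\Psi(z)\ll\sum_dd^{-1}\sqrt{X/d}\ll\sqrt X$. Cauchy's estimate gives $|p(n,f)|\leq\exp(n/X+O(\sqrt X))$, and we take $X=n^{2/3}$.
\end{proof}

\section{The proof of Theorem \ref{thm:Finite}}\label{sec:Finite}

The first $N$ coefficients of $\Phi$ need not detect a large value of $\Phi$ if that value is screened from the origin by a region where $\Phi$ is very small. For the lower bound we limit how small $\Phi$ can be. For the upper bound we construct such screens.

\subsection*{The lower bound}

\begin{lemma}\label{lem:Depth}
Let $1\leq H\leq X$ and $0<\rho_1\leq\rho$. If $\Re\Psi\leq H$ on the disc $|z|\leq\rho_1$, then $\Re\Psi\geq-8\sqrt{HX}$ on that disc.
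\end{lemma}

\begin{proof}
Let $Q$ be the power of $2$ with $\sqrt{X/H}\leq Q<2\sqrt{X/H}$, and put
\[
\Psi_Q(z)=\frac1Q\sum_{j\bmod Q}\Psi(ze(j/Q))=\sum_{Q\mid m}b(m)z^m.
\]
By \eqref{eq:B} we have $b(m)\geq-\sum_{d\mid m,\,d\text{ odd}}|m/d|_2/d$. The negative terms of the series $\Psi_Q(\rho_1)$ therefore have total size at most
\[
\sum_{d\text{ odd}}\frac1{dQ}\sum_{Q\mid n}\rho^{nd}\leq\frac{2X}{Q^2}.
\]
As $\Psi_Q(\rho_1)\leq H$, the positive terms total at most $H+2X/Q^2$. Hence $|\Psi_Q(z)|\leq H+4X/Q^2$ on the disc, and there
\[
\Re\Psi(z)\geq Q\Re\Psi_Q(z)-(Q-1)H\geq-2QH-4X/Q\geq-8\sqrt{HX}.\qedhere
\]
\end{proof}

Fix $0<\eps\leq\frac1{100}$, let $N$ be large, and put $X=N^{4/7}$ and $H=\eps N^{2/7}=\eps\sqrt X$. Suppose that $|p(n,f)|\leq e^{H/2}$ for all $n\leq N$. We claim that $\Re\Psi<H$ on $|z|\leq\rho$. For a sufficiently small absolute $\eps$ this contradicts Proposition \ref{prop:Max}, and so proves the lower bound.

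Let $P(z)=\sum_{n=0}^Np(n,f)z^n$. Since $\Phi'=\Psi'\Phi$, the function $P'-\Psi'P$ vanishes to order at least $N$ at the origin. It is $O(N^3e^{H/2})$ on the circle $|z|=e^{-1/N}$, so Schwarz's lemma gives
\[
P'(z)-\Psi'(z)P(z)\ll N^3e^{H/2}|z|^N\qquad(|z|\leq e^{-1/N}).
\]
If the claim fails, there is $\rho_1\leq\rho$ with $\max_{|z|\leq\rho_1}\Re\Psi=H$. On this disc, Lemma \ref{lem:Depth} gives
\[
(Pe^{-\Psi})'\ll N^3\exp\big(\tfrac12H+8\sqrt{HX}-N/X\big)\leq N^3\exp\big(\tfrac12H-\tfrac15N^{3/7}\big)=o(1).
\]
Since $Pe^{-\Psi}$ equals $1$ at the origin, we have $|e^\Psi|\leq2|P|$ throughout the disc. Thus $e^H\leq2(N+1)e^{H/2}$, which is false for large $N$. This proves the claim.

\subsection*{The upper bound}

Let $N$ be large, and put $M=\lceil N^{2/7}\rceil$ and $R=\lceil3\log_2N\rceil$. For $0\leq j\leq\log_2N$ set
\[
q_j=2^{j+1},\qquad K_j=q_jM^2,\qquad\lambda_j=8^{-j}M^{-1/2},
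\]
so that $\lambda_jq_jK_j^2=8M^{7/2}\geq8N$ and $2^R\geq2K_j$. With $K=K_j$ and $v=z^{q_j}$, define
\begin{equation}\label{eq:Aj}
A_j(z)=-\frac{2^{-j}z^{2^j}v^K}{1-v}\bigg(\frac{1-v^{8K}}{8K(1-v)}\bigg)^R-\lambda_j\sum_{m=1}^{K-1}\Big(1-\frac mK\Big)v^m.
\end{equation}
The first term corresponds in \eqref{eq:B} to taking $f(n)=-1$ for all large $n$ with $2^j\,\|\,n$. The second term screens the poles of the first.

\begin{lemma}\label{lem:Screen}
For every $j$ and every $d\geq1$, the coefficients of $z^0,\ldots,z^N$ in $\exp(A_j(z^d)/d)$ are bounded by an absolute constant.
\end{lemma}

\begin{proof}
Write $q=q_j$, and let $\mathcal C$ be the boundary of the notched disc
\[
\{z:|z|<1,\ |1-z^q|>1/(2K)\}.
\]
The function $A_j$ is holomorphic on the closure of this region. On $\mathcal C$ the first term of \eqref{eq:Aj} has modulus at most $2K\cdot2^{-R}\leq1$.

Where $|z|=1$, the sum in \eqref{eq:Aj} has real part at least $-\frac12$, by the positivity of the Fej\'er kernel. On the notches we have $|v|\leq1$ and $|1-v|=1/(2K)$. There $\Re v^m\geq\frac12$ for $m<K$, so the sum has real part at least $(K-1)/4\geq K/8$. On the notches we also have $N\log(1/|z|)\leq N/(qK)\leq\lambda_jK/8$. Hence
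\[
\Re A_j(z)+N\log(1/|z|)\leq2\qquad(z\in\mathcal C).
\]
For $0\leq m\leq N/d$ it follows that $|\exp(A_j(z)/d)z^{-m}|\leq e^2$ on $\mathcal C$. As $\int_{\mathcal C}|dz/z|\ll1$, Cauchy's formula completes the proof.
\end{proof}

Put $A=\sum_jA_j$. We next find signs for which $B$ is close to $A$.

\begin{lemma}\label{lem:Round}
There are a function $f:\nn\to\{\pm1\}$ and a polynomial $E$ such that $B\equiv A+E\pmod{z^{N+1}}$ and $E(z)\ll M(\log N)^{3/2}$ for $|z|\leq1$.
\end{lemma}

\begin{proof}
The $R$th power in \eqref{eq:Aj} is a polynomial in $v$ of degree less than $8RK$, with nonnegative coefficients summing to $1$. Thus, for $n\leq N$ with $2^j\,\|\,n$, the coefficient of $z^n$ in $A$ is $-|n|_2t(n)-s(n)$, where $0\leq t(n)\leq1$,
\[
t(n)=0\quad(n\leq q_jK_j),\qquad t(n)=1\quad(n\geq9Rq_jK_j),
\]
and
\[
s(n)=\sum_{i<j}\lambda_i\max\Big\{0,1-\frac n{q_iK_i}\Big\}\leq2M^{-1/2}.
\]
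We wish $f(n)+1$ to imitate $w(n):=|n|_2(1-t(n))-s(n)$. Let $w_+$ and $w_-$ be the positive and negative parts of $w$. Then $w_+\leq1$, and
\[
\sum_{n\leq N}w_+(n)\leq\sum_j2^{-j}\cdot9RK_j\ll M^2(\log N)^2.
\]
If $w(n)<0$ then $s(n)>0$, which forces $t(n)=0$ and hence $|n|_2<2M^{-1/2}$. At most $2M^{-1/2}x$ integers $n\leq x$ have the last property. Therefore
\[
\sum_{n\leq N}w_-(n)\leq\sum_i\lambda_i\cdot2M^{-1/2}q_iK_i\leq16M.
\]

Independently for each $n\leq N$, let $f(n)=1$ with probability $\frac12w_+(n)$, and $f(n)=-1$ otherwise. The variables $f(n)+1-w_+(n)$ are bounded, have mean zero, and have total variance $O(M^2(\log N)^2)$. By Bernstein's tail inequality, with positive probability one has
\[
\sum_{n\leq N}\big(f(n)+1-w_+(n)\big)z^n\ll M(\log N)^{3/2}
\]
at all $16N$th roots of unity, and hence on the whole disc by \eqref{eq:Net}. Fix such signs, extend $f$ arbitrarily, and take $E(z)=\sum_{n\leq N}(f(n)+1-w(n))z^n$.
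\end{proof}

For a power series $F$, let $\|F\|_N$ be the sum of the moduli of its coefficients of $z^0,\ldots,z^N$, so that $\|FG\|_N\leq\|F\|_N\|G\|_N$. Take $f$ from Lemma \ref{lem:Round}. By \eqref{eq:B}, with $d$ running over odd numbers, we have modulo $z^{N+1}$
\[
\Phi(z)\equiv\exp\bigg(\sum_{d\leq N}\frac{E(z^d)}d\bigg)\cdot\exp\bigg(\sum_{M<d\leq N}\frac{A(z^d)}d\bigg)\cdot\prod_{d\leq M}\prod_j\exp\bigg(\frac{A_j(z^d)}d\bigg).
\]
By Cauchy's estimate on the unit circle, the first factor has norm $\exp(O(M(\log N)^{5/2}))$.

For the second factor, note that the coefficient of $z^n$ in $A$ has modulus at most $2M^{-1/2}$ for $n\leq M^2$, and at most $1+2M^{-1/2}$ for all $n$. Take $X=M^{5/2}$. For $|z|=\rho$ and $d>M$ we have
\[
|A(z^d)|\leq\frac Xd\big(2M^{-1/2}+e^{-dM^2/X}\big)\ll\frac{M^2}d.
\]
The exponent in the second factor is thus $O(M)$ on this circle. Since $N/X\leq M$, that factor has norm $\exp(O(M))$.

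Finally, the double product has $O(M\log N)$ factors, each of norm $O(N)$ by Lemma \ref{lem:Screen}. Altogether
\[
\max_{n\leq N}|p(n,f)|\leq\|\Phi\|_N\leq\exp\big(O(M(\log N)^{5/2})\big),
\]
which proves Theorem \ref{thm:Finite}.\qed

\end{document}
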